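\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{MTh}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\title[Trace ideals via annihilators]{Trace ideals via annihilators of epimorphisms of a uniserial module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Herbera and P\v r\'\i hoda on projective modules and their traces over the endomorphism ring of a uniserial module. The nontrivial trace ideal on the right consists of the endomorphisms annihilated by an epimorphism. One identity then provides a generator of this ideal and proves its purity, and the results on the left follow by duality. We also show that the two nontrivial trace ideals are principal on one side for every cyclic module over a chain ring, where the original theorem asks for a finitely presented module over a chain domain.
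\end{abstract}

\maketitle

In 1996, Facchini \cite{F} proved that the endomorphism ring of a uniserial module has at most two maximal right ideals. Such a ring is close to being local, but its projective modules need not be free. The work of Puninski \cite{Pun} and P\v r\'\i hoda \cite{P} locates the obstruction for right modules in a monomorphism $f$ and an epimorphism $g$ with $gf=0$.

For rings arising from nearly simple chain domains, Dubrovin and Puninski \cite{DP} classified the projective modules on both sides, and the two sides turn out to have different trace ideals. Martini, Parra, Saor\'\i n and Virili \cite{MPSV} have used these rings to answer a question of Cuadra and Simson on Grothendieck categories. Herbera and P\v r\'\i hoda \cite{HP} then showed that the same picture appears whenever a pair $f,g$ as above exists. Our purpose is to give a simpler proof of their theorem.

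\begin{MTh}
\emph{(Theorem~\ref{classification} and Theorem~\ref{principal})}
Let $S=\End_R(U)$, where $U$ is a uniserial right module over a ring $R$. Write $I$ for the set of non-injective elements of $S$ and $K$ for the set of non-surjective ones. Suppose that $gf=0$ for some $f\in K\setminus I$ and $g\in I\setminus K$.
\begin{enumerate}
\item The ideal $T=SfS\subseteq K$ is pure as a right ideal. It is the trace of a right ideal $P$ which is countably generated, projective and pure.
\item Every projective right $S$-module is isomorphic to $S^{(A)}\oplus P^{(B)}$ for some sets $A,B$. The traces of these modules are exactly $0$, $T$ and $S$.
\item The ideal $L=SgS\subseteq I$ is pure as a left ideal. It is the trace of a left ideal $Q$ which is countably generated, projective and pure.
\item Every projective left $S$-module is isomorphic to $S^{(A)}\oplus Q^{(B)}$ for some sets $A,B$. The traces of these modules are exactly $0$, $L$ and $S$.
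\end{enumerate}
When $R$ is a chain ring and $U$ is finitely generated, we also have $T=Sf$ and $L=gS$.
\end{MTh}

In \cite{HP} the last assertion is made for $U$ finitely presented and $R$ a chain domain. The other assertions are the same as there.

The proof in \cite{HP} first finds all the traces of projective modules, with the help of a general characterization of trace ideals. It then describes $T$ and $L$ through the submodules $U_e$ and $U_m$ of \cite{Pqs}, and obtains purity by placing each element of $T$ in a pure right ideal, after a series of factorization lemmas. The last assertion is proved by studying the ideals of an intersection of two valuation rings of a division ring.

We start instead from the set of those $t\in S$ such that $ct=0$ for some $c\in I\setminus K$. For such $t$ and $c$, the element $f+c$ is a unit and
\[
t=(f+c)^{-1}f\,t .
\]
Once the set is known to be an ideal, this identity shows both that it equals $SfS$ and that it is pure. The same device gives the last assertion in a few lines. The general theory of trace ideals, the submodules $U_e$ and $U_m$, the factorization lemmas and the valuation rings are no longer needed. By working in an abelian category we also make (3) and (4) instances of (1) and (2).

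\medskip

Several ingredients come from earlier work. Lemma~\ref{basic} is Facchini's. The device of correcting a monomorphism by an epimorphism that kills a given image occurs in \cite[Lemma~7.5]{HP}, along with a divisibility argument close to Lemma~\ref{comparable}(i). There it serves to study summands of serial modules, and it is not applied to the Main Theorem. The construction of $P$ is the known one, which goes back to Lazard \cite{Laz} and Z\"oschinger \cite{Z}. For (2) we keep the strategy of \cite{DP} and \cite{HP}, namely to compare projective modules modulo the radical by a theorem of P\v r\'\i hoda \cite{P}. We include a full proof of the case of that theorem that we need.

As a result, the Main Theorem rests only on the Dual Basis Lemma, elementary properties of the Jacobson radical, and two classical facts:
\begin{itemize}
\item a right ideal $H$ of a ring is pure if and only if $x\in Hx$ for all $x\in H$ \cite[Theorem~4.23 and Corollary~4.86]{Lam};
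\item every projective module is a direct sum of countably generated modules (Kaplansky \cite{Kap}).
\end{itemize}

Section~1 fixes the setting and explains the duality. In Section~2 we describe $T$ and construct $P$, and in Section~3 we classify the projective modules. Section~4 deals with chain rings and does not depend on Section~3.

\section{The endomorphism ring of a uniserial object}

Throughout the paper, $U$ is a \emph{uniserial object} of an abelian category $\mathcal A$, meaning that its subobjects form a chain. We put $S=\End_{\mathcal A}(U)$, and we let $I$ and $K$ be the sets of non-monomorphisms and of non-epimorphisms in $S$, respectively. We fix
\[
f\in K\setminus I,\qquad g\in I\setminus K\qquad\text{with}\qquad gf=0 .
\]
In particular, $U\neq0$. The \emph{trace} $\Tr(M)$ of an $S$-module $M$ is the sum of the images of all homomorphisms $M\to S$. It is a two-sided ideal, and the trace of a direct sum is the sum of the traces.

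\begin{Remark}\label{duality}
The quotients of $U$ also form a chain, so $U$ is uniserial in $\mathcal A^{\mathrm{op}}$, where its endomorphism ring is $S^{\mathrm{op}}$. Passing to $\mathcal A^{\mathrm{op}}$ exchanges $I$ with $K$, and our hypothesis continues to hold with $f$ and $g$ exchanged. Thus every statement proved in this setting has a valid dual, obtained by exchanging right with left, $I$ with $K$, and $f$ with $g$. This is our only reason for leaving the category of modules.
\end{Remark}

The following lemma is essentially \cite[Theorem~1.2]{F}; see \cite[Corollary~6.6]{FH} for Grothendieck categories.

\begin{Lemma}\label{basic} The ring $S$ has the following properties.
\begin{enumerate}
\item[(i)] If $e\in I$ and $0\neq x\in S$, then $\Ker x\subsetneq\Ker ex$.
\item[(ii)] $I$ and $K$ are proper two-sided ideals, and every element outside $I\cup K$ is a unit.
\item[(iii)] If $s\in S\setminus I$ and $c\in I\setminus K$, then $s$ or $s+c$ is a unit.
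\item[(iv)] $S/I$ and $S/K$ are division rings, and $S/J(S)\cong S/I\times S/K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have $\Ker ex/\Ker x\cong\Img x\cap\Ker e$, which is the smaller of two nonzero subobjects.

(ii) Clearly $SI\subseteq I$ and $1\notin I$, and (i) gives $IS\subseteq I$. The sum of two elements of $I$ vanishes on the smaller of their kernels, so it lies in $I$. The claim for $K$ is dual. A morphism that is both a monomorphism and an epimorphism is invertible.

(iii) If $s$ is not a unit, then $s\in K\setminus I$, and so $s+c\notin I\cup K$.

(iv) By (iii) with $c=g$, every nonzero class in $S/I$ contains a unit of $S$. Hence $S/I$ is a division ring, and dually so is $S/K$. Thus $I$ and $K$ are distinct maximal right ideals. As $1+(I\cap K)$ consists of units, $J(S)=I\cap K$, and the Chinese Remainder Theorem applies.
\end{proof}

\section{Describing the trace ideals by annihilators}

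From now on we take
\[
T=\{t\in S\mid ct=0\text{ for some }c\in I\setminus K\}
\]
as the definition of $T$. Its dual is $L=\{l\in S\mid lm=0\text{ for some }m\in K\setminus I\}$. Note that $f\in T$. The key point is that a monomorphism acts on each element of $T$ as some unit does.

\begin{Lemma}\label{key}
If $t\in T$ and $s\in S\setminus I$, then $st=vt$ for some unit $v$ of $S$.
\end{Lemma}

\begin{proof}
Choose $c\in I\setminus K$ with $ct=0$. Then $st=(s+c)t$, and one of $s$, $s+c$ is a unit by Lemma~\ref{basic}(iii).
\end{proof}

\begin{Prop}\label{pure}
We have $T=SfS\subseteq K$, and $T$ is pure as a right ideal.
\end{Prop}

\begin{proof}
Suppose that $ct=c't'=0$ with $c,c'\in I\setminus K$. Whichever of $c,c'$ has the larger kernel annihilates $tS+t'S$. Hence $T$ is a right ideal.

Now let $s\in S$. If $s\notin I$, write $st=vt$ as in Lemma~\ref{key}. This element is annihilated by $cv^{-1}\in I\setminus K$, so $st\in T$. If $s\in I$, then $1+s\notin I$, so $st=(1+s)t-t\in T$. Thus $T$ is a two-sided ideal, and it contains $SfS$.

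Finally, Lemma~\ref{key} with $s=f$ shows that every $t\in T$ satisfies
\[
t=(v^{-1}f)\,t
\]
for some unit $v$. Therefore $t\in SfS\subseteq K$ and $t\in Tt$.
\end{proof}

The next construction is that of \cite[Proposition~5.3]{FHS} and \cite[Proposition~4.2]{HP}. We check its properties directly.

\begin{Prop}\label{P}
There is a countably generated, projective and pure right ideal $P$ of $S$ such that $\Tr(P)=T$, $P=PK$ and $P/PI\cong S/I$.
\end{Prop}

\begin{proof}
The element $u=f+g$ is a unit by Lemma~\ref{basic}(iii), and $uf=f^2$. Put $e_0=0$ and $e_n=u^{-n}fu^{n-1}$ for $n\geq1$. Then
\[
e_{n+1}e_n=u^{-n-1}f^2u^{n-1}=e_n\qquad(n\geq1),
\]
and by induction $e_me_n=e_n$ whenever $m>n$. So the right ideals $e_nS$ form an ascending chain. Let $P\subseteq T$ be its union.

Each $x\in P$ satisfies $e_nx=x$ for all large $n$. Hence $P$ is pure, and
\[
x=\sum_{n\geq1}(e_n-e_{n-1})x=\sum_{n\geq1}e_{n+1}\,(e_n-e_{n-1})x ,
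\]
where $(e_n-e_{n-1})x=0$ for almost all $n$. Thus the elements $e_{n+1}$ and the maps $x\mapsto(e_n-e_{n-1})x$ form a dual basis, and $P$ is projective.

Since $P=P^2$ and $P\subseteq T\subseteq K$, we have $P=PT=PK$. In particular $\Tr(P)\subseteq T$. Conversely, the ideal $\Tr(P)$ contains $e_1=u^{-1}f$, so it contains $SfS=T$. Lastly, purity gives $PI=P\cap I$, and $e_1\notin I$ gives $P+I=S$. Hence $P/PI\cong S/I$.
\end{proof}

\begin{Remark}\label{anymono}
The definition of $T$ does not involve $f$, and any monomorphism $f'\in T$ can take the place of $f$. So $T=Sf'S$, as in \cite[Theorem~5.5]{HP}.

Although we shall not use it, one can also recover the description $T=\{h\in K\mid h(U)\subseteq U_e\}$ given there. Here $U$ is a module and $U_e$ is the sum of the kernels of the epimorphisms in $S$. One inclusion is clear. Suppose that $h\in K\setminus T$ and $h(U)\subseteq U_e$. Adding $f$ if necessary, we may assume that $h$ is injective. Its image lies in none of those kernels, so it contains them all, and $U\cong h(U)=U_e$. But $U\cong U_e$ implies $U=U_e$ by \cite[Lemma~2.3]{Pqs}, contrary to $h\in K$.
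\end{Remark}

\section{Classifying the projective modules}

We begin with the countably generated case of P\v r\'\i hoda's theorem. The back-and-forth method of the proof is also his.

\begin{Prop}[Theorem~2.3 in \cite{P}]\label{radical}
Let $M$ and $N$ be countably generated projective right modules over a ring $\Lambda$ with Jacobson radical $J$. If $M/MJ\cong N/NJ$, then $M\cong N$.
\end{Prop}

\begin{proof}
Fix an isomorphism $\theta\colon M/MJ\to N/NJ$. Call a homomorphism $M\to N$ or $N\to M$ a \emph{lift} if it induces $\theta$ or $\theta^{-1}$, respectively. By projectivity, lifts exist in both directions.

We claim that, given a lift $\alpha\colon M\to N$ and a finite set $X\subseteq M$, there is a lift $\beta\colon N\to M$ such that $\beta\alpha$ fixes $X$ pointwise. Take any lift $\gamma\colon N\to M$ and put $\delta=1-\gamma\alpha$, so that $\delta(M)\subseteq MJ$. A finite part of a dual basis gives maps $p\colon M\to\Lambda^k$ and $q\colon\Lambda^k\to M$ such that $qp$ fixes $\delta(X)$ pointwise. The matrix $p\delta q$ has entries in $J$, so $1-p\delta q$ is invertible. Hence $w=1-qp\delta$ is invertible, with inverse $1+q(1-p\delta q)^{-1}p\delta$. As $w$ induces the identity on $M/MJ$ and agrees with $\gamma\alpha$ on $X$, we can take $\beta=w^{-1}\gamma$.

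Let $x_1,x_2,\dots$ generate $M$ and let $y_1,y_2,\dots$ generate $N$. Start with a lift $\alpha_1\colon M\to N$ and $X_1=\{x_1\}$. Given $\alpha_n$ and $X_n$, apply the claim once in each direction to find lifts $\beta_n$ and $\alpha_{n+1}$ such that
\[
\beta_n\alpha_n=1\ \text{ on } X_n,\qquad \alpha_{n+1}\beta_n=1\ \text{ on }\alpha_n(X_n)\cup\{y_n\},
\]
and put $X_{n+1}=X_n\cup\{x_{n+1},\beta_n(y_n)\}$. On $X_n$ we have $\alpha_{n+1}=\alpha_{n+1}\beta_n\alpha_n=\alpha_n$. So the restrictions of the $\alpha_n$ to the submodules $X_n\Lambda$ define a homomorphism $\alpha\colon M\to N$. It is injective because $\beta_n\alpha=1$ on $X_n\Lambda$, and it is onto because $\alpha(\beta_n(y_n))=y_n$.
\end{proof}

For the next lemma we apply the least kernel argument of \cite[Proposition~3.5]{HP} directly to the coordinates of an element.

\begin{Lemma}\label{nakayama}
If $N$ is a projective right $S$-module and $N=NI$, then $N=0$.
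\end{Lemma}

\begin{proof}
Let $(y_j,\psi_j)_j$ be a dual basis of $N$, and suppose that $0\neq x\in N$. Among the finitely many nonzero coordinates $x_j=\psi_j(x)\in S$, let $x_i$ have the smallest kernel. Then
\[
x_i=\sum_{x_j\neq0}\psi_i(y_j)\,x_j ,
\]
and $\psi_i(y_j)\in I$ because $N=NI$. By Lemma~\ref{basic}(i), the kernel of each summand strictly contains $\Ker x_i$. But the sum vanishes on the smallest of these kernels, which is a contradiction.
\end{proof}

\begin{Th}\label{classification}
Statements {\rm(1)--(4)} of the Main Theorem hold for $S$.
\end{Th}

\begin{proof}
Propositions~\ref{pure} and~\ref{P} give (1). By Remark~\ref{duality}, it remains to prove (2).

For a right $S$-module $M$, put
\[
d(M)=(\dim_{S/I}M/MI,\ \dim_{S/K}M/MK).
\]
This pair determines $M/MJ(S)$ by Lemma~\ref{basic}(iv). We have $d(S)=(1,1)$ and, by Proposition~\ref{P}, $d(P)=(1,0)$.

Let $M$ be projective. By Kaplansky's theorem we may assume that $M$ is countably generated, so $d(M)=(a,b)$ with $a,b\leq\aleph_0$. Suppose that $a<b$. Then $a$ is finite and $M$ maps onto $(S/J(S))^a$. This map lifts to a map $M\to S^a$, which is onto by Nakayama's Lemma. Hence $M\cong S^a\oplus N$ for some projective module $N$. Comparing dimensions gives $N=NI$ and $N\neq0$, contrary to Lemma~\ref{nakayama}.

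Therefore $a=b+c$ for some $c\leq\aleph_0$. Then $d(M)=d(S^{(b)}\oplus P^{(c)})$, and $M\cong S^{(b)}\oplus P^{(c)}$ by Proposition~\ref{radical}. Since $\Tr(S)=S$ and $\Tr(P)=T$, the list of traces follows.
\end{proof}

\section{Cyclic modules over chain rings}

Let $R$ be a \emph{chain ring}, that is, a ring whose right ideals form a chain and whose left ideals form a chain. Such a ring is local. In this section $U$ is a finitely generated uniserial right $R$-module. One member of a finite generating set already generates $U$, so we may write $U=R/H$ for a proper right ideal $H$. The elements of $S$ are then the maps $\lambda_a\colon x+H\mapsto ax+H$, where $a\in R$ and $aH\subseteq H$.

\begin{Lemma}\label{comparable} Let $s,t\in S$.
\begin{enumerate}
\item[(i)] If $s$ and $t$ are injective, then $t\in Ss$ or $s\in St$.
\item[(ii)] If $s$ and $t$ are surjective, then $t\in sS$ or $s\in tS$.
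\end{enumerate}
\end{Lemma}

\begin{proof}
Write $s=\lambda_a$ and $t=\lambda_b$.

(i) The left ideals $Ra$ and $Rb$ are comparable, say $b=za$. Since $a\notin H$, we have $H\subseteq aR$. If $ax\in H$, then $x\in H$ because $s$ is injective. Hence $H=aH$, and $zH=bH\subseteq H$. So $\lambda_z\in S$ and $t=\lambda_zs$.

(ii) Here $aR+H=R=bR+H$, so $a$ and $b$ are units of the local ring $R$. The right ideals $aH$ and $bH$ are comparable, say $bH\subseteq aH$. Then $z=a^{-1}b$ satisfies $zH\subseteq H$, and $t=s\lambda_z$.
\end{proof}

We can now finish the proof of the Main Theorem.

\begin{Th}\label{principal}
If $U$ is a finitely generated uniserial module over a chain ring, then $T=Sf$ and $L=gS$.
\end{Th}

\begin{proof}
By Proposition~\ref{pure}, $Sf\subseteq T$. Let $t\in T$. To show that $t\in Sf$ we may assume that $t\notin I$, since otherwise we can replace $t$ by $t+f$. By Lemma~\ref{comparable}(i), either $t\in Sf$ or $f=st$ for some $s\in S$. In the second case $s\notin I$, because $f\notin I$. Then Lemma~\ref{key} gives $f=vt$ for a unit $v$, and again $t\in Sf$.

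This argument deduces $T=Sf$ from property (i) of Lemma~\ref{comparable} in the general setting of Section~1. Its dual therefore deduces $L=gS$ from property (ii).
\end{proof}

\begin{Remark}
By Remark~\ref{anymono} and its dual, any monomorphism in $T$ and any epimorphism in $L$ can replace $f$ and $g$ in Theorem~\ref{principal}. This recovers \cite[Theorem~6.8]{HP}. Since zero divisors are allowed, the theorem also applies to the modules over coherent nearly simple chain rings in \cite[Example~7.7]{HP}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{DP} N.~Dubrovin and G.~Puninski, \emph{Classifying projective modules over some semilocal rings}, J. Algebra Appl. \textbf{6} (2007), 839--865.

\bibitem{F} A.~Facchini, \emph{Krull--Schmidt fails for serial modules}, Trans. Amer. Math. Soc. \textbf{348} (1996), 4561--4575.

\bibitem{FH} A.~Facchini and D.~Herbera, \emph{Local morphisms and modules with a semilocal endomorphism ring}, Algebr. Represent. Theory \textbf{9} (2006), 403--422; arXiv:math/0510104.

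\bibitem{FHS} A.~Facchini, D.~Herbera and I.~Sakhajev, \emph{Flat modules and lifting of finitely generated projective modules}, Pacific J. Math. \textbf{220} (2005), 49--67.

\bibitem{HP} D.~Herbera and P.~P\v r\'\i hoda, \emph{Trace ideals and uniserial modules}, arXiv preprint, May 2026.

\bibitem{Kap} I.~Kaplansky, \emph{Projective modules}, Ann. of Math. (2) \textbf{68} (1958), 372--377.

\bibitem{Lam} T.~Y.~Lam, \emph{Lectures on modules and rings}, Graduate Texts in Mathematics, vol.~189, Springer, New York, 1999.

\bibitem{Laz} D.~Lazard, \emph{Libert\'e des gros modules projectifs}, J. Algebra \textbf{31} (1974), 437--451.

\bibitem{MPSV} L.~Martini, C.~E.~Parra, M.~Saor\'\i n and S.~Virili, \emph{Locally finitely presented Grothendieck categories with a flat generator}, arXiv:2508.00670.

\bibitem{Pqs} P.~P\v r\'\i hoda, \emph{On uniserial modules that are not quasi-small}, J. Algebra \textbf{299} (2006), 329--343.

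\bibitem{P} P.~P\v r\'\i hoda, \emph{Projective modules are determined by their radical factors}, J. Pure Appl. Algebra \textbf{210} (2007), 827--835.

\bibitem{Pun} G.~Puninski, \emph{Projective modules over the endomorphism ring of a biuniform module}, J. Pure Appl. Algebra \textbf{188} (2004), 227--246.

\bibitem{Z} H.~Z\"oschinger, \emph{Projektive Moduln mit endlich erzeugtem Radikalfaktormodul}, Math. Ann. \textbf{255} (1981), 199--206.

\end{thebibliography}

\end{document}
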